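\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{Iterated product sets with shifts via heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson, Roche-Newton and Zhelezov showed that a finite set $A\subset\QQ$ with $|AA|\le K|A|$ satisfies
$$|(A+1)^{(k)}|\ge \frac{|A|^k}{(8k^4)^{kK}}.$$
We give a short proof of this theorem and of its weighted energy form. We show that $A+1$ splits into a small number of pieces, each of which has only trivial coincidences between $k$-fold products. The pieces come from a ball-packing argument, and the coincidences are excluded by the rational root theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A\subset\QQ$ and an integer $k\ge2$, write
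$$kA:=\{a_1+\dots+a_k:a_i\in A\},\qquad A^{(k)}:=\{a_1\cdots a_k:a_i\in A\},\qquad AA:=A^{(2)}.$$
The sum-product problem of Erd\H{o}s and Szemer\'edi \cite{ES} asks whether, for sets of integers, one of $kA$ and $A^{(k)}$ must have size $|A|^{k-o(1)}$. Chang \cite{Chang} treated sets of positive integers with very few products, for which she proved that $|AA|\le K|A|$ forces $|kA|\ge |A|^k/(2k^2-k)^{kK}$. She combined Freiman's Lemma with an inequality for trigonometric polynomials which separates the powers of one prime at a time.

Hanson, Roche-Newton and Zhelezov \cite{HRNZ} obtained the following counterpart for products of a translate of $A$.

\begin{Theorem}\label{thm:main}
If $A\subset\QQ$ is finite and non-empty, $|AA|\le K|A|$ and $k\ge2$, then
$$|(A+1)^{(k)}|\ge\frac{|A|^k}{(8k^4)^{kK}}.$$
\end{Theorem}

They deduce it from a bound on weighted multiplicative energy, which we also prove; see Theorem \ref{thm:full}. Since dilating $A$ does not change $|AA|$, any non-zero rational shift may be used in place of $1$.

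The proof in \cite{HRNZ} adapts Chang's inequality to Dirichlet polynomials and iterates it over several primes. It then divides $A$ according to the signs of the exponents of these primes, inverts each part, and iterates the inequality a second time. The sequel \cite{HRNZ2} has a more direct argument for an energy involving $A$ and $A+1$ together. It reaches much larger $K$, but its lower bound loses a factor of at least $|A|$, so it does not recover Theorem \ref{thm:main}. Mudgal \cite{Mudgal} extends Chang's method to polynomial images of $A$. Harrison, Mudgal and Schmidt \cite{HMS} prove far more general bounds over $\mathbb C$, with polynomial dependence on $K$ and unspecified dependence on $k$. Their tools are uniform Mordell--Lang and unit equation theorems, together with the weak polynomial Freiman--Ruzsa theorem.

Our proof does not use Chang's inequality in any form. Call $S\subset\QQ$ a \emph{multiplicative $B_k$-set} if $s_1\cdots s_k=s_{k+1}\cdots s_{2k}$, with $s_i\in S$, holds only when the factors on the right are a rearrangement of those on the left. The \emph{rank} of $A$ is the rank of the subgroup of $\QQ^\times$ generated by $A\setminus\{0\}$.

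\begin{Theorem}\label{thm:partition}
Let $k\ge2$ and $r\ge0$ be integers, and let $A\subset\QQ$ be a finite set of rank at most $r$. Then $A+1$ can be partitioned into at most $3k(12k+1)^r$ multiplicative $B_k$-sets.
\end{Theorem}

We have not found this statement in the literature. It gives Theorem \ref{thm:main} because a set with $|AA|\le K|A|$ is either very small or has rank at most $16K/15$. That rank bound rests on a version of Freiman's Lemma, which is the only non-textbook result that we use without proof.

\subsection{Outline of the proof}

Suppose that $x$ is a rational of large height, and that each $a_i$ in the equation
$$(a_1+1)\cdots(a_k+1)=(a_{k+1}+1)\cdots(a_{2k}+1)$$
is either $c_i$ or $c_ix$, where $c_i$ has much smaller height than $x$. Then $x$ is a root of a polynomial with small coefficients. By the rational root theorem, that polynomial must vanish identically, so the factors involving $x$ cancel in pairs.

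It is therefore enough to colour $A$ so that every monochromatic solution has this shape. Height is a norm on a space of dimension at most $r$, so we can group $A$ greedily into clusters which are small compared with their distance from the origin. A volume count shows that the heights of successive clusters decay geometrically, and we colour the clusters periodically.

Treating height as a norm, and combining a covering by balls with a gap principle, is a classical technique for counting solutions of Diophantine equations. We take it from Mumford \cite{Mumford} and from Beukers and Schlickewei \cite{BS}. The use of Freiman's Lemma to bound the rank follows \cite{Chang} and \cite{HRNZ}, and the passage from $B_k$-sets to energy bounds goes back to Rudin \cite{Rudin}.

\subsection{Notation}

Throughout, $k\ge2$ is an integer. The parameter $K$ is real, and necessarily $K\ge1$. For $x\in\QQ^\times$ we write $v(x)=(v_p(x))_p$ for the vector of exponents in the prime factorisation of $x$. Thus $v(xy)=v(x)+v(y)$, and $v(x)$ determines $x$ up to sign. The rank of $A$ equals the dimension of the real linear span of $v(A\setminus\{0\})$.

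\section{Background on heights}

The \emph{height} of a non-zero rational $x=m/n$ in lowest terms is
$$h(x):=\log_2\max\{|m|,|n|\}.$$
We have $h(\pm1)=0$, and $h(x)\ge1$ for all other $x$.

\begin{Lemma}\label{lem:pack}
Let $\delta>0$, and let $F\subset\QQ^\times$ be a finite set of rank at most $r$. Suppose that $h(x)\le 6k\delta$ for all $x\in F$, and that $h(x/y)\ge\delta$ for all distinct $x,y\in F$. Then $|F|\le(12k+1)^r$.
\end{Lemma}

\begin{proof}
On the real span of $v(F)$, the formula
$$\|z\|:=\max\Big\{\sum_{p:\,z_p>0}z_p\log_2p,\ \sum_{p:\,z_p<0}|z_p|\log_2p\Big\}$$
defines a norm, for which $\|v(x)\|=h(x)$ and $\|v(x)-v(y)\|=h(x/y)$. The open balls of radius $\delta/2$ about the points $v(x)$, $x\in F$, are disjoint. They lie in the ball of radius $(12k+1)\delta/2$ about the origin. Comparing volumes gives the bound.
\end{proof}

\section{Weighted multiplicative energy}

Given a finite set $S\subset\QQ$ and non-negative weights $w=(w_s)_{s\in S}$, put
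$$E_{k,w}(S):=\sum_{s_1\cdots s_k=s_{k+1}\cdots s_{2k}}w_{s_1}\cdots w_{s_{2k}}.$$
As in \cite{HRNZ}, let $\Lambda_k(S)$ be the least $\Lambda\ge0$ such that $E_{k,w}(S)^{1/k}\le\Lambda\sum_s w_s^2$ for every $w$. The following facts are standard.

\begin{Lemma}\label{lem:energy}
If a finite non-empty set $S\subset\QQ$ is partitioned into $T$ multiplicative $B_k$-sets, then
$$|S^{(k)}|\ge\Big(\frac{|S|}{kT}\Big)^k\qquad\text{and}\qquad\Lambda_k(S\setminus\{0\})\le kT.$$
\end{Lemma}

\begin{proof}
Any number has at most $k!\le k^k$ representations as an ordered product of $k$ elements of a given piece. Some piece has at least $|S|/T$ elements, and the first bound follows.

For the second, discard $0$ and call the pieces $S_1,\dots,S_T$. The same count of representations and the Cauchy--Schwarz inequality give $E_{k,w}(S_j)\le(kW_j)^k$, where $W_j=\sum_{s\in S_j}w_s^2$. By orthogonality of characters, $E_{k,w}^{1/2k}$ is the $L^{2k}$ norm of $\chi\mapsto\sum_s w_s\chi(s)$ on the compact dual group of $\QQ^\times$. The triangle inequality therefore gives
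\[E_{k,w}(S\setminus\{0\})^{1/k}\le\Big(\sum_j\sqrt{kW_j}\Big)^2\le kT\sum_jW_j.\qedhere\]
\end{proof}

\section{The bounded rank case -- the main lemma}

For $x\in\QQ^\times$, let
$$U_x:=\Big\{c\in\QQ^\times:h(c)\le\frac{h(x)}{3k}\Big\}.$$

\begin{Lemma}\label{lem:root}
Let $h(x)>6k$ and $1\le l\le k$. Let $a_1,\dots,a_{2l}$ be elements of $U_x\cup xU_x$, none equal to $-1$. Suppose that $a_1\in xU_x$ and $a_1\notin\{a_{l+1},\dots,a_{2l}\}$. Then
$$(a_1+1)\cdots(a_l+1)\ne(a_{l+1}+1)\cdots(a_{2l}+1).$$
\end{Lemma}

\begin{proof}
Write $a_i=c_ix^{e_i}$ with $c_i\in U_x$, $e_i\in\{0,1\}$ and $e_1=1$. We must show that $x$ is not a root of
$$P(t):=\prod_{i=1}^{l}(c_it^{e_i}+1)-\prod_{i=l+1}^{2l}(c_it^{e_i}+1).$$
At $t=-1/c_1$ the first product vanishes. Each factor of the second product is then either $a_i+1$ or $1-a_i/a_1$, and so is non-zero. Hence $P$ is not the zero polynomial.

The numerators and denominators of the $c_i$ have absolute value at most $M:=2^{h(x)/(3k)}$. Multiplying $P$ by all $2l$ denominators gives an integer polynomial whose coefficients have absolute value at most $2^{l+1}M^{2l}\le(2M)^{2k}$. If $x$ is a root, then its numerator divides the lowest non-zero coefficient and its denominator divides the leading one. Therefore
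$$h(x)\le\log_2\big((2M)^{2k}\big)=2k+\tfrac23h(x),$$
which contradicts $h(x)>6k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Put $R=(12k+1)^r$. Call $a\in A$ \emph{small} if $a=0$ or $h(a)\le6k$. By Lemma \ref{lem:pack} with $\delta=1$, there are at most $R$ small elements of each sign. Give each small element a colour of its own. This uses at most $2R+1$ colours, and it takes care of $-1$ if $-1\in A$.

We divide the other elements into clusters $C_1,C_2,\dots$ as follows. At step $i$, choose $x_i$ of greatest height among the elements which remain, let $C_i$ consist of the remaining elements in $x_iU_{x_i}$, and remove $C_i$. Note that $x_i\in C_i$, that the heights $h(x_i)$ are non-increasing, and that $h(x_{j'}/x_j)>h(x_j)/(3k)$ for $j<j'$.

Whenever $x_{i+R}$ exists, we have
\begin{equation}\label{gap}
h(x_{i+R})<\tfrac12h(x_i),
\end{equation}
since otherwise the $R+1$ elements $x_i,\dots,x_{i+R}$ would contradict Lemma \ref{lem:pack} with $\delta=h(x_i)/(6k)$.

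Colour $C_i$ according to the residue of $i$ modulo $(k+1)R$. The total number of colours is at most $(k+1)R+2R+1\le3kR$. If $j>i$ and $C_j$ has the same colour as $C_i$, then by \eqref{gap} every $a\in C_j$ satisfies
$$h(a)\le h(x_j)\le2^{-(k+1)}h(x_i)\le \frac{h(x_i)}{3k}.$$
In other words, $C_j\subset U_{x_i}$.

It remains to check that each colour class, shifted by $1$, is a multiplicative $B_k$-set. This is clear for singletons. In any other class, suppose that there is a non-trivial coincidence of $k$-fold products. The factors are non-zero, so we can cancel those common to the two sides. This leaves
$$(a_1+1)\cdots(a_l+1)=(a_{l+1}+1)\cdots(a_{2l}+1),\qquad 1\le l\le k,$$
with no element appearing on both sides. Let $C_i$ be the first cluster which contains one of $a_1,\dots,a_{2l}$. By symmetry we may assume that it contains $a_1$. The elements in $C_i$ lie in $x_iU_{x_i}$, and all the others lie in $U_{x_i}$. This contradicts Lemma \ref{lem:root} with $x=x_i$.
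\end{proof}

\section{Small product sets -- concluding the proof}

We use Freiman's Lemma in a form due to Matolcsi and Ruzsa, which lets us keep track of signs. The case $Y=X$ is Freiman's original inequality.

\begin{Theorem}[{\cite[Theorem 1.4]{MR}}]\label{thm:freiman}
Let $X\subset\RR^d$ be a finite set which lies in no affine hyperplane, and let $Y$ be a finite subset of its convex hull. Then
$$|X+Y|\ge(d+1)|Y|-\frac{d(d+1)}2.$$
\end{Theorem}

\begin{Lemma}\label{lem:rank}
If $A\subset\QQ$ is finite, $|AA|\le K|A|$ and $|A|>64K$, then $A$ has rank at most $r$ for some integer $r$ with $2\le r\le16K/15$.
\end{Lemma}

\begin{proof}
Put $N=|A|$ and $X=v(A\setminus\{0\})$. Let $Y\subset X$ consist of the vectors $v(a)$ for which both $a$ and $-a$ lie in $A$. Then $2|X|\ge|X|+|Y|\ge N-1$. Let $r-1$ be the dimension of the affine span of $X$. Then $2\le r\le|X|$, and $A$ has rank at most $r$.

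Every vector in $X+X$ comes from an element of $AA$, and every vector in $X+Y$ comes from two. Hence $KN\ge|X+X|+|X+Y|$. Applying Theorem \ref{thm:freiman} to the first term alone gives
$$KN\ge r|X|-\frac{r(r-1)}2\ge\frac{r(|X|+1)}2\ge\frac{rN}4,$$
so $r\le4K<N/16$. Applying it to both terms now gives
\[KN\ge r(N-1)-r(r-1)=r(N-r)\ge\tfrac{15}{16}rN.\qedhere\]
\end{proof}

We can now prove Theorem \ref{thm:main} together with its weighted form \cite[Theorem 6.1]{HRNZ}.

\begin{Theorem}\label{thm:full}
If $A\subset\QQ$ is finite and non-empty, $|AA|\le K|A|$ and $k\ge2$, then
$$\Lambda_k\big((A+1)\setminus\{0\}\big)\le(8k^4)^K\qquad\text{and}\qquad|(A+1)^{(k)}|\ge\frac{|A|^k}{(8k^4)^{kK}}.$$
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:energy}, it suffices to partition $A+1$ into $T$ multiplicative $B_k$-sets with $kT\le(8k^4)^K$. If $|A|\le64K$ then singletons will do, because $64kK\le8k^4K\le(8k^4)^K$.

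Otherwise, take $r$ from Lemma \ref{lem:rank} and apply Theorem \ref{thm:partition}. Since $r\ge2$ and $k\ge2$, we get
$$kT\le3k^2(12k+1)^r\le\big(\sqrt3\,k(12k+1)\big)^r\le(22k^2)^r\le(8k^4)^{15r/16}\le(8k^4)^K.$$
The inequality $22k^2\le(8k^4)^{15/16}$ holds at $k=2$, where $88<2^{13/2}<2^{105/16}$, and hence for all larger $k$.
\end{proof}

When $|A|>64K$, the proof gives both bounds with $3k^2(12k+1)^{16K/15}$ in place of $(8k^4)^K$, which is a better dependence on $k$.

Finally, the exclusion of $0$ from the energy bound is implicit in \cite{HRNZ}, where the Dirichlet polynomials require non-zero arguments. It cannot be avoided. The set $A=\{-1,-2,-4,\dots,-2^n\}$ has $|AA|<2|A|$. Give $0\in A+1$ the weight $2^{-1/2}$ and every other element the weight $(2n)^{-1/2}$. The solutions with $s_1=s_{k+1}=0$ then show that $\Lambda_k(A+1)^k\ge\frac12(n/2)^{k-1}$, which is unbounded. The product set bound needs no such exclusion.

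\begin{thebibliography}{99}

\bibitem{BS} F. Beukers and H. P. Schlickewei, \emph{The equation $x+y=1$ in finitely generated groups}, Acta Arith. 78 (1996), 189--199.

\bibitem{Chang} M.-C. Chang, \emph{The Erd\H{o}s--Szemer\'edi problem on sum set and product set}, Ann. of Math. 157 (2003), 939--957.

\bibitem{ES} P. Erd\H{o}s and E. Szemer\'edi, \emph{On sums and products of integers}, in Studies in Pure Mathematics, Birkh\"auser, 1983, 213--218.

\bibitem{HRNZ} B. Hanson, O. Roche-Newton and D. Zhelezov, \emph{On iterated product sets with shifts}, arXiv:1801.07982.

\bibitem{HRNZ2} B. Hanson, O. Roche-Newton and D. Zhelezov, \emph{On iterated product sets with shifts II}, arXiv:1806.01697.

\bibitem{HMS} J. Harrison, A. Mudgal and H. Schmidt, \emph{Uniform sum-product phenomenon for algebraic groups and Bremner's conjecture}, arXiv:2603.06483.

\bibitem{MR} M. Matolcsi and I. Z. Ruzsa, \emph{Sumsets and the convex hull}, arXiv:0810.1485.

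\bibitem{Mudgal} A. Mudgal, \emph{Unbounded expansion of polynomials and products}, arXiv:2303.15910.

\bibitem{Mumford} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965), 1007--1016.

\bibitem{Rudin} W. Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. 9 (1960), 203--227.

\end{thebibliography}

\end{document}
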